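\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\IG}{\mathrm{IG}}
\newcommand{\QH}{\mathrm{QH}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\wtE}{\widetilde{E}}
\newcommand{\wtM}{\widetilde{M}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\e}{\mathbf{e}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\piv}{piv}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}

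\begin{document}

\title[The Chevalley formula for the odd symplectic Grassmannian]{A Short Proof of the Equivariant Quantum Chevalley Formula for the Odd Symplectic Grassmannian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14N35; Secondary 14N15, 14M15}

\begin{abstract}
Let $\IG:=\IG(k,2n+1)$ be the odd symplectic Grassmannian. We give a short proof, uniform in $1\le k\le n+1$, of Mihalcea and Shifler's formula for multiplication by the Schubert divisor in the equivariant quantum cohomology of $\IG$. The quantum part of this multiplication is induced by the variety of pairs of subspaces with a common hyperplane. Once the hyperplane is recorded, this variety is defined by one equation in a tower of two projective bundles, and its action on Schubert classes is found by linear algebra.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

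Fix integers $n\ge 1$ and $1\le k\le n+1$, and equip $E:=\C^{2n+1}$ with a skew-symmetric form of rank $2n$. The isotropic subspaces of dimension $k$ form the {\em odd symplectic Grassmannian} $\IG:=\IG(k,2n+1)$. By work of Mihai \cite{mihai}, it is a smooth Schubert variety of the symplectic Grassmannian $\IG(k,2n+2)$, from which it inherits a Schubert basis and an action of a torus $T\simeq(\C^*)^{n+1}$. For $2\le k\le n$ it is not homogeneous, so its Gromov-Witten (GW) invariants cannot be computed simply by moving Schubert varieties into general position.

The {\em Chevalley formula} describes multiplication by the Schubert divisor in the equivariant quantum cohomology ring $\QH^*_T(\IG)$. Pech \cite{pech} found the non-equivariant formula for $k=2$, and Mihalcea and Shifler \cite{MS} proved the general one. Their proof uses the theory of curve neighborhoods \cite{BCMP:fin,BM}. It bounds these neighborhoods by means of the moment graph and the Hecke product, studies the fibres of an evaluation map in local coordinates, and obtains birationality by degenerating lines under a one-parameter subgroup. It also relies on Pech's theorem \cite{pech:thesis} that the moduli space of lines is smooth and irreducible.

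Later, Gonzales, Pech, Perrin and Samokhin \cite{GPPS} showed that the spaces of genus $0$ stable maps to $\IG$ are irreducible of the expected dimension in every degree, and deduced quantum-to-classical results and a presentation of $\QH^*(\IG)$. Pech and Shifler \cite{PS} determined all curve neighborhoods of Schubert varieties in $\IG$. The purpose of this note is to prove the Chevalley formula without any of these results on moduli spaces or curve neighborhoods.

\subsection{Statement of results}
A weakly decreasing sequence of integers is {\em $m$-strict} if none of its entries larger than $m$ is repeated. The Schubert varieties $X(\lambda)\subset\IG$ are indexed by the set $\Lambda$ of $(n-k)$-strict sequences
\[ 2n+1-k\ge\lambda_1\ge\dots\ge\lambda_k\ge-1 \]
in which $\lambda_k\ge0$ or $\lambda_1=2n+1-k$; we call these sequences partitions. The codimension of $X(\lambda)$ is $|\lambda|:=\sum_a\lambda_a$. The Schubert divisor $D$ has partition $(1,0,\dots,0)$ if $k\le n$, and $(n,0,-1,\dots,-1)$ if $k=n+1$. For $\lambda\in\Lambda$ with $\lambda_1=2n+1-k$, put
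\begin{align*}
\lambda^*&:=(\lambda_2,\dots,\lambda_k,0) &&\text{if }\lambda_k\ge0,\\
\lambda^{**}&:=(\lambda_1,\lambda_3,\dots,\lambda_k,-1) &&\text{if }k\ge2\text{ and }\lambda_2=2n-k.
\end{align*}
In all other cases we say that $\lambda^*$, respectively $\lambda^{**}$, does not exist. We also say that $\lambda^*$ does not exist when $k=n+1$ and $\lambda=(n,\dots,1,0)$, since the recipe then gives a sequence outside $\Lambda$.

\begin{thm}[Mihalcea-Shifler {\cite[Theorems 1.1 and 11.7]{MS}}]\label{thm:main}
For every $\lambda\in\Lambda$ we have, in $\QH^*_T(\IG)$,
\[ [D]_T\star[X(\lambda)]_T=[D]_T\cup[X(\lambda)]_T+q[X(\lambda^*)]_T+q[X(\lambda^{**})]_T, \]
where a term is zero if its partition does not exist. The cup product is given by the explicit rule of Theorem \ref{thm:classical}.
\end{thm}

The proof studies the variety $M$ of triples $(V,A,V')$, where $V,V'\in\IG$ and $A$ is a hyperplane in both. Write $r:=2n+2-k$ for the degree of $q$. There are three steps.
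\begin{enumerate}
\item Inside a tower of two projective bundles over $\IG$, the variety $M$ is given by one equation. This equation is either linear or a product of two linear factors, so $M\to\IG$ is flat with reduced fibres of dimension $r-1$.
\item We push the virtual class of $2$-pointed curves of degree $d$ forward to $\IG\times\IG$. The result has dimension $\dim\IG+dr-1$, and it is supported on a set of dimension at most $\dim\IG+d(r-1)$. Hence it vanishes for $d\ge2$. For $d=1$ it is the image of $[M]$, and checking this involves only lines through a general point.
\item The dimensions of the Schubert cells containing $V$ and $V'$ differ by the distance between two entries in a list of length $r+1$. There are two ways for this distance to be $r-1$, and they give $\lambda^*$ and $\lambda^{**}$.
\end{enumerate}

Several ideas here come from earlier work. Describing a curve in a Grassmannian through the intersection of its subspaces is due to Buch \cite{buch}. Buch, Kresch and Tamvakis \cite{BKT} developed this method for isotropic Grassmannians, where they pass to an incidence variety and test whether a projection is birational. Proving vanishing by bounding the locus reached by curves is the strategy of \cite{BM,MS}. The two factors in step (1) correspond to the two families of lines found in \cite[\S8]{MS}. For the cup product we reduce to $\IG(k,2n+2)$, as in \cite{pech:thesis,MS}. The simplification comes from the single equation in (1), from comparing classes on $\IG\times\IG$ before imposing any Schubert condition in (2), and from the count in (3).

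\subsection{Organization of the paper}
Sections \ref{s:prelim} and \ref{s:qh} fix notation and state the standard facts we use. The three steps occupy sections \ref{s:lines}--\ref{s:gw}. Section \ref{s:partitions} translates the answer into partitions and computes the cup product. Section \ref{s:app} recalls why the formula determines the ring.

\section{Preliminaries}\label{s:prelim}

\subsection{The odd symplectic Grassmannian}
Put $\bar i:=2n+3-i$. Let $\wtE:=\C^{2n+2}$, with basis $\e_1,\dots,\e_{2n+2}$ and the symplectic form $\omega$ given by $\omega(\e_a,\e_b)=\delta_{a,\bar b}$ for $a\le b$. Orthogonal complements are always taken in $\wtE$. Set $E_i:=\langle\e_1,\dots,\e_i\rangle$ and
\[ E:=E_{2n+1}=\e_1^\perp,\qquad \IG=\{V\in\IG(k,\wtE):V\subset E\}. \]
The groups $T\subset B$ of diagonal and of upper triangular matrices in $\Sp(\wtE)$ act on $\IG$.

Let $\cS$ be the tautological subbundle and $h:=c_1(\cS^*)$ the Pl\"ucker class. The variety $\IG$ is the zero scheme of a general section of $\bigwedge^2\cS^*$ on $\Gr(k,E)$, and it is a smooth Schubert variety in $\IG(k,\wtE)$ of codimension $k$; see \cite[\S4]{mihai}. With $r=2n+2-k\ge2$, a dimension count and adjunction give
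\[ \dim\IG=kr-\tbinom{k+1}{2},\qquad c_1(T_{\IG})=rh. \]
The unique Schubert curve is a line and generates $H_2(\IG)=\Z$. By Poincar\'e duality there is a unique Schubert divisor $D$, and $[D]=h$.

\subsection{Schubert varieties}
The set of {\em pivots} of a subspace $W\subset\wtE$ is
\[ \piv(W):=\{i: W\cap E_i\ne W\cap E_{i-1}\}. \]
It has $\dim W$ elements, and $W'\subset W$ implies $\piv(W')\subset\piv(W)$. An {\em index set} is a subset $I=\{i_1<\dots<i_k\}$ of $\{1,\dots,2n+1\}$ containing no pair $\{i,\bar i\}$. Note that $\bar1\notin I$. The $B$-orbits in $\IG$ are the Schubert cells
\[ X(I)^\circ:=\{V\in\IG:\piv(V)=I\}=B\cdot V_I,\qquad V_I:=\langle\e_i:i\in I\rangle, \]
one for each index set. The closure $X(I)$ is also written $X(\lambda)$, where
\begin{equation}\label{E:dict}
\lambda_a=r-i_a+\#\{b<a: i_a+i_b>2n+3\}.
\end{equation}
By \cite[Propositions 4.3 and 4.4]{BKT}, the sequence $\lambda+1:=(\lambda_1+1,\dots,\lambda_k+1)$ is the $(n+1-k)$-strict partition which indexes $X(I)$ in $\IG(k,\wtE)$, and its size is the codimension there; see also \cite[\S1.1]{pech}. The first and last parts are
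\begin{equation}\label{E:ends}
\lambda_1=r-i_1,\qquad \lambda_k+1=\#\{y: 1\le y<\overline{i_k},\ y\notin\{i_1,\dots,i_{k-1}\}\}.
\end{equation}
Thus the condition $i_k\ne\bar1$ says that $\lambda_k\ge0$ or $\lambda_1=r-1$, and \eqref{E:dict} is a bijection from index sets to $\Lambda$. Summing \eqref{E:dict} over $a$ gives
\begin{equation}\label{E:dim}
\ell(I):=\dim X(I)=\dim\IG-|\lambda|=\sum_{a=1}^k(i_a-a)-\#\{(b,a): b<a,\ i_a+i_b>2n+3\}.
\end{equation}

\section{Equivariant quantum cohomology}\label{s:qh}

We have $H_T^*(pt)=\Z[t_1,\dots,t_{n+1}]$, where $t_i:=c_1^T(\C\e_i)$ and $t_{\bar i}=-t_i$. The classes $[X(I)]_T$ are a basis of $H^*_T(\IG)$ over this ring. Since there is no torsion, we may compute with rational coefficients. We use the following basic property of equivariant Borel-Moore homology \cite{EG}.
\begin{itemize}
\item[(H)] If $Z$ is a $T$-scheme of dimension at most $m$, the classes of its $m$-dimensional irreducible components form a basis of $H^T_{2m}(Z)$. In particular, $H^T_{2m}(Z)=0$ if $\dim Z<m$.
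\end{itemize}

The moduli space $\Mb_{0,2}(\IG,d)$ of stable maps $f:C\to\IG$ carries an equivariant virtual class of complex dimension $\dim\IG+dr-1$. On the open locus where $H^1(C,f^*T_{\IG})=0$, the moduli stack is smooth of that dimension and the virtual class restricts to the fundamental class \cite{behrend,BF,GP}. Let $\ev=(\ev_1,\ev_2)$ be the evaluation map, and for $d\ge1$ define
\[ \cZ_d:=\ev_*[\Mb_{0,2}(\IG,d)]^{vir}_T\in H_*^T(\IG\times\IG). \]
The product in $\QH_T^*(\IG)=H_T^*(\IG)[q]$ is defined by the $3$-point equivariant GW invariants. For $d\ge1$ the divisor axiom gives $\langle[D]_T,\gamma,\gamma'\rangle_d=d\,\langle\gamma,\gamma'\rangle_d$. By the projection formula, it follows that for all $\gamma\in H_T^*(\IG)$,
\begin{equation}\label{E:product}
[D]_T\star\gamma=[D]_T\cup\gamma+\sum_{d\ge1}d\,q^d\,(\pr_2)_*(\pr_1^*\gamma\cap\cZ_d).
\end{equation}

\section{Lines in $\IG(k,2n+1)$}\label{s:lines}

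In this section we construct the variety which will replace the moduli space of lines. Consider the triples $(V,A,V')$ of subspaces of $\wtE$ such that
\[ V\in\IG,\qquad A\subset V,\qquad A\subset V'\subset A^\perp,\qquad \dim A=k-1,\quad\dim V'=k. \]
They form a tower $\wtM\to F\to\IG$ of projective bundles: first choose $A\in\bP(V^*)=\bP^{k-1}$, then $V'/A\in\bP(A^\perp/A)=\bP^{2n+3-2k}$. Hence $\wtM\to\IG$ is smooth of relative dimension $r$.

The subspace $V'$ is automatically isotropic. Since $A\subset E=\e_1^\perp$, it belongs to $\IG$ exactly when
\begin{equation}\label{E:equation}
\omega(\e_1,v')=0,\qquad\text{where $v'$ spans $V'/A$.}
\end{equation}
The left side is a section of the line bundle $(V'/A)^*$ on $\wtM$. Let $M$ be its zero scheme. The points of $M$ are the triples with $V,V'\in\IG$ and $A$ a common hyperplane. The maps $p_1,p_2:M\to\IG$ recording $V$ and $V'$ are $B$-equivariant.

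\begin{prop}\label{prop:flat}
The map $p_1$ is flat of relative dimension $r-1$, and the scheme-theoretic preimage of every Schubert cell is reduced.
\end{prop}

\begin{proof}
Let $\Omega\subset\IG$ be a point or a Schubert cell, and let $\wtM_\Omega\to F_\Omega\to\Omega$ be the restricted tower. We claim that \eqref{E:equation} defines a reduced divisor on the smooth variety $\wtM_\Omega$. As $\e_1\in V$ if and only if $1\in\piv(V)$, there are two cases.

Suppose that $\e_1\notin V$ throughout $\Omega$. Then $\e_1\notin A$, so $\omega(\e_1,\cdot)$ is a nonzero linear form on every $A^\perp/A$. Its zero scheme is a bundle of hyperplanes in $\wtM_\Omega\to F_\Omega$.

Suppose that $\e_1\in V$ throughout $\Omega$. Choose a local generator $v$ of $V/A$ and write $\e_1\equiv cv$ modulo $A$. Then
\[ \omega(\e_1,v')=c\cdot\omega(v,v'). \]
The first factor defines the preimage of the bundle of hyperplanes $\{\e_1\in A\}$ in $F_\Omega\to\Omega$, which is empty if $k=1$. The second defines a bundle of hyperplanes in $\wtM_\Omega\to F_\Omega$, because $v\notin A$. These two divisors are smooth and have no common component, which proves the claim.

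Taking $\Omega$ to be a point shows that \eqref{E:equation} is a nonzerodivisor on every fibre of the flat map $\wtM\to\IG$. Therefore $p_1$ is flat \cite[Corollary to Theorem 22.5]{matsumura}, with fibres of pure dimension $r-1$.
\end{proof}

\section{Vanishing in degree at least two}\label{s:vanishing}

Call $V,V'\in\IG$ {\em adjacent} if $\dim(V\cap V')\ge k-1$; we allow $V=V'$. The adjacent pairs form the closed set $Z:=(p_1,p_2)(M)\subset\IG\times\IG$.

\begin{lemma}\label{lemma:chain}
If $V$ and $V'$ lie on the image of a genus $0$ stable map of degree $d$, there is a sequence $V=V_0,V_1,\dots,V_d=V'$ in $\IG$ whose consecutive terms are adjacent.
\end{lemma}

\begin{proof}
We may concatenate sequences and repeat terms, so it suffices to treat an irreducible curve. The subspaces on a rational curve of degree $d$ in $\Gr(k,E)$ have an intersection of dimension at least $k-d$ \cite[Lemma 1]{buch}. Hence $\dim(V\cap V')\ge k-d$.

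If $V\ne V'$, pick $v'\in V'\setminus V$. The space $V\cap(v')^\perp$ contains $V\cap V'$ and has codimension at most one in $V$. So there is a hyperplane $A\subset V$ with $V\cap V'\subset A\subset(v')^\perp$. Then $V_1:=A+\C v'$ lies in $\IG$, is adjacent to $V$, and satisfies $\dim(V_1\cap V')>\dim(V\cap V')$. Repeating this, we reach $V'$ in at most $d$ steps.
\end{proof}

\begin{thm}\label{thm:vanishing}
We have $\cZ_d=0$ for all $d\ge2$.
\end{thm}

\begin{proof}
By Lemma \ref{lemma:chain}, the image of $\ev$ lies in the image of the $d$-fold fibre product $M\times_{\IG}\dots\times_{\IG}M$. By Proposition \ref{prop:flat} this product has dimension $\dim\IG+d(r-1)$. For $d\ge2$ this is less than the virtual dimension $\dim\IG+dr-1$, and (H) applies.
\end{proof}

\section{Gromov-Witten invariants of degree one}\label{s:gw}

We first identify $\cZ_1$, and then compute its action on Schubert classes.

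\begin{prop}\label{prop:Z1}
We have $\cZ_1=(p_1,p_2)_*[M]_T$.
\end{prop}

\begin{proof}
Put $m:=\dim\IG+r-1$. Both classes come from $H_{2m}^T(Z)$, and $\dim Z\le m$. Let $U\subset Z$ be the open set where $V\ne V'$ and $V$ lies in the dense Schubert cell. Then $\dim(Z\setminus U)<m$, by Proposition \ref{prop:flat} and because $r\ge2$. By (H) it is enough to show that both classes restrict to $[U]_T$.

A point $(V,V')\in U$ has exactly one preimage in $M$, given by $A=V\cap V'$. By Proposition \ref{prop:flat}, $M$ is reduced of pure dimension $m$ over $U$.

The point also has exactly one preimage in $\Mb_{0,2}(\IG,1)$. Indeed, the line joining $V$ and $V'$ in the Pl\"ucker embedding is $\{W:A\subset W\subset V+V'\}$, and it lies in $\IG$ because $V+V'\subset A^\perp\cap E$. A stable map over $(V,V')$ has no contracted component, since a contracted tail would have to carry both marked points. So it is an isomorphism $f$ from $\bP^1$ onto this line, and it has no automorphisms. The vector fields coming from $B$ span $T_{\IG}$ at $V$. Hence $f^*T_{\IG}$ has no summand of negative degree, and $H^1(\bP^1,f^*T_{\IG})=0$. Over $U$, therefore, the moduli space is smooth of dimension $m$ and the virtual class is its fundamental class.

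A bijective morphism of complex varieties is birational, so both push-forwards restrict to $[U]_T$.
\end{proof}

Combining \eqref{E:product}, Theorem \ref{thm:vanishing}, Proposition \ref{prop:Z1} and the flatness of $p_1$, we obtain
\begin{equation}\label{E:pushpull}
[D]_T\star[X(I)]_T=[D]_T\cup[X(I)]_T+q\,(p_2)_*[p_1^{-1}X(I)]_T.
\end{equation}

\begin{defn}
Let $I$ be an index set with $1\in I$, and let $j$ be the least positive integer not in $I$. Put
\[ I^*:=(I\setminus\{1\})\cup\{\bar j\}\quad\text{if }\bar j\notin I,\qquad\quad I^{**}:=(I\setminus\{2\})\cup\{\bar2\}\quad\text{if }2\in I. \]
In all other cases, including $1\notin I$, the corresponding set does not exist.
\end{defn}

Both are index sets, and they are distinct because only $I^{**}$ contains $1$. In each of them the new element is the largest one; for $I^*$ this holds because $I$ contains $1,\dots,j-1$, and hence none of $\overline{j-1},\dots,\bar1$.

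\begin{thm}\label{thm:gw}
For every index set $I$,
\[ (p_2)_*[p_1^{-1}X(I)]_T=[X(I^*)]_T+[X(I^{**})]_T, \]
where a term is zero if its index set does not exist.
\end{thm}

The proof rests on the following count.

\begin{lemma}\label{lemma:list}
Let $I,I'$ be index sets such that $J:=I\cap I'$ has $k-1$ elements. Then $\ell(I')=\ell(I)+r-1$ if and only if $I'=I^*$ or $I'=I^{**}$.
\end{lemma}

\begin{proof}
There are $r+1$ integers $x\in\{1,\dots,2n+2\}$ with $\bar x\notin J$. List them as
\[ x_0<x_1<\dots<x_r. \]
The list contains $I\cup I'$, and $x_0=1$ because $\bar1\notin J$. Write $I=J\sqcup\{x_a\}$ and $I'=J\sqcup\{x_b\}$. By \eqref{E:dim}, for $c\in\{a,b\}$ the number $\ell(J\cup\{x_c\})$ is the sum of a constant depending only on $J$ and
\[ x_c-\#\{i\in J:\bar i<x_c\}=c+1. \]
Thus $\ell(I')-\ell(I)=b-a$. This equals $r-1$ exactly when $(a,b)$ is $(0,r-1)$ or $(1,r)$.

The condition $a=0$ means that $I=J\sqcup\{1\}$, and in that case $x_r=\bar1$ and $x_{r-1}=\bar j$. So $(a,b)=(0,r-1)$ if and only if $I'=I^*$.

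Suppose that $(a,b)=(1,r)$. Then $x_r\in I'$, so $x_r\ne\bar1$, that is, $1\in J$. If $2$ were in $J$ it would be $x_1$, and if $\bar2$ were in $J$ it would be $x_r$. As $x_1,x_r\notin J$, neither $2$ nor $\bar2$ is in $J$. Hence both occur in the list, so $x_1=2$, $x_r=\bar2$ and $I'=I^{**}$. Conversely, if $I'=I^{**}$ then $1\in J$, so the list begins with $1,2$ and ends with $\bar2$, and $(a,b)=(1,r)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gw}]
By Proposition \ref{prop:flat}, the scheme $p_1^{-1}X(I)$ has pure dimension $\ell(I)+r-1$, and its open subscheme $p_1^{-1}X(I)^\circ$ is dense and reduced. Its components are $B$-stable, so their images under $p_2$ are Schubert varieties. The push-forward is therefore a combination of the classes $[X(I')]_T$ with $\ell(I')=\ell(I)+r-1$. The coefficient of such a class is the number of triples $(V,A,V')\in M$ with $V\in X(I)^\circ$, for a fixed general $V'\in X(I')^\circ$.

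Suppose that such a triple exists. Then $\piv(A)\subset I\cap I'$, with equality because $I\ne I'$. By Lemma \ref{lemma:list}, $I'$ is $I^*$ or $I^{**}$. Write $I\setminus I'=\{i\}$ and $I'\setminus I=\{i'\}$. In both cases $i'=\max I'$, so $A\subset E_{i'-1}$ and $V'\not\subset E_{i'-1}$. In both cases $\{1,\dots,i\}\subset I$, so $E_i\subset V$, whereas $E_i\not\subset A$. It follows that
\[ A=V'\cap E_{i'-1}\qquad\text{and}\qquad V=A+E_i, \]
so the triple is unique.

Conversely, if $I'$ is $I^*$ or $I^{**}$, then $\ell(I')=\ell(I)+r-1$ by Lemma \ref{lemma:list}. The $B$-translates of $(V_I,V_I\cap V_{I'},V_{I'})$ provide a triple over every point of $X(I')^\circ$, so the coefficient is $1$.
\end{proof}

\section{The Chevalley rule with $(n-k)$-strict partitions}\label{s:partitions}

\subsection{From index sets to partitions}
The next statement is the index set form of the dictionary in \cite[\S11.1]{MS}.

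\begin{prop}\label{prop:dict}
Let $I$ correspond to $\lambda\in\Lambda$. Then $I^*$ exists if and only if $\lambda^*$ exists, and in that case they correspond to each other. The same holds for $I^{**}$ and $\lambda^{**}$.
\end{prop}

\begin{proof}
By \eqref{E:ends}, $1\in I$ if and only if $\lambda_1=r-1=2n+1-k$, and we may assume that this holds. If $k\ge2$ then $\lambda_2=r-i_2$, so $2\in I$ if and only if $\lambda_2=2n-k$. Thus $I^{**}$ and $\lambda^{**}$ exist together.

If $I=\{1,\dots,n+1\}$, then $\bar j=n+1\in I$ and $\lambda=(n,\dots,1,0)$, so neither $I^*$ nor $\lambda^*$ exists. Otherwise $j<\bar j$. Recall that $i_k\le\bar j$. If $i_k<\bar j$, then $y=j$ is counted in \eqref{E:ends}, so $\lambda_k\ge0$. If $i_k=\bar j$, then every $y<j$ lies in $I\setminus\{i_k\}$, so $\lambda_k=-1$. Thus $I^*$ and $\lambda^*$ exist together.

The entries $1$ and $2$ never belong to a pair with $i_a+i_b>2n+3$. So deleting one of them and appending a new largest entry leaves unchanged the parts which \eqref{E:dict} assigns to the other entries. The partitions of $I^*$ and $I^{**}$ therefore begin with $(\lambda_2,\dots,\lambda_k)$ and $(\lambda_1,\lambda_3,\dots,\lambda_k)$. Both have size $|\lambda|-(r-1)$ by Lemma \ref{lemma:list}, so their last parts are $0$ and $-1$, respectively.
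\end{proof}

\subsection{The classical part}
We recall the classical rule for $\IG(k,\wtE)$. Put $\kappa:=n+1-k$, and let $\alpha,\beta$ denote $\kappa$-strict partitions inside the $k\times r$ rectangle, with Schubert classes $\sigma_\alpha,\sigma_\beta$. Two boxes are {\em related} if the quantity $\mathrm{row}+|\mathrm{column}-\kappa-1|$ is the same for both. Write $\alpha\to\beta$ if $\beta$ arises from $\alpha$ by deleting a vertical strip within the first $\kappa$ columns and then adding a horizontal strip, subject to two conditions on each of the first $\kappa$ columns.
\begin{itemize}
\item[(i)] If its length is unchanged, its lowest box is related to at most one box of $\beta\setminus\alpha$.
\item[(ii)] If it becomes shorter, then each box deleted from it, as well as its lowest box in $\beta$, is related to exactly one box of $\beta\setminus\alpha$, and the latter boxes share a row.
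\end{itemize}
Take the boxes of $\beta\setminus\alpha$ to the right of column $\kappa$ which do not occur in (i) or (ii), and join those that share a vertex. Let $N(\alpha,\beta)$ be the number of resulting components which avoid column $\kappa+1$.\footnote{In \cite{MS} column $r$ is left out. This makes no difference for $\alpha=\lambda+1$ with $\lambda\in\Lambda$: if a box is added in column $r$, then the first column of $\alpha$ is full, and its lowest box is related to the new one.} The case $p=1$ of \cite[Theorem 1.1]{BKT} states that
\begin{equation}\label{E:BKT}
h\cup\sigma_\alpha=\sum_{\alpha\to\beta,\ |\beta|=|\alpha|+1}2^{N(\alpha,\beta)}\sigma_\beta\qquad\text{in }H^*(\IG(k,\wtE)).
\end{equation}

Put $t_I:=\sum_{i\in I}t_i$. Let $I_0$ be the index set of the dense cell, namely $\{\overline{k+1},\dots,\bar2\}$ if $k\le n$, and $\{1,\overline{n+1},\dots,\bar2\}$ if $k=n+1$. The linear form $t_{I_0}-t_I$ is the one written $w_0(\omega_k)-w_\lambda(\omega_k)$ in \cite{MS}.

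\begin{thm}\label{thm:classical}
If $I$ corresponds to $\lambda\in\Lambda$, then
\[ [D]_T\cup[X(\lambda)]_T=(t_{I_0}-t_I)[X(\lambda)]_T+\sum_\mu2^{N(\lambda+1,\mu+1)}[X(\mu)]_T, \]
where $\mu\in\Lambda$ runs over the partitions with $\lambda+1\to\mu+1$ and $|\mu|=|\lambda|+1$.
\end{thm}

\begin{proof}
The Pl\"ucker coordinate $\bigwedge^kV\to\C\,\e_{i_1}\wedge\dots\wedge\e_{i_k}$ is an invariant section of an equivariant line bundle with Chern class $c_1^T(\cS^*)+t_I$. It has no zero on $X(I)^\circ$, so its divisor on $X(\lambda)$ is an integer combination $\sum c_\mu X(\mu)$ of Schubert varieties of $\IG$. Hence
\[ (c_1^T(\cS^*)+t_I)\cup[X(\lambda)]_T=\sum_\mu c_\mu[X(\mu)]_T. \]
Forgetting the torus and pushing forward to $\IG(k,\wtE)$ identifies the $c_\mu$ with the coefficients in \eqref{E:BKT}. For $I=I_0$ the divisor is $D$, since $h=[D]$. This gives $[D]_T=c_1^T(\cS^*)+t_{I_0}$, and the formula follows.
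\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Substitute Theorem \ref{thm:gw} into \eqref{E:pushpull}, and apply Proposition \ref{prop:dict} and Theorem \ref{thm:classical}.
\end{proof}

\begin{example}
In $\IG(3,7)$ we have $r=5$ and $\bar i=9-i$. Take $I=\{1,2,5\}$, so $\lambda=(4,3,0)$. For $J=\{2,5\}$ the list in Lemma \ref{lemma:list} is $\mathbf{1},2,3,5,\mathbf{6},8$, which gives $I^*=\{2,5,6\}$. For $J=\{1,5\}$ it is $1,\mathbf{2},3,5,6,\mathbf{7}$, which gives $I^{**}=\{1,5,7\}$. In agreement with \cite[\S13]{MS},
\begin{align*}
[D]_T\star[X(4,3,0)]_T={}&-(t_1+2t_2+t_3)[X(4,3,0)]_T+[X(4,3,1)]_T\\
&+q[X(3,0,0)]_T+q[X(4,0,-1)]_T.
\end{align*}
\end{example}

\section{Application: the Chevalley formula determines the ring}\label{s:app}

For completeness we deduce \cite[Corollary 1.2]{MS}. The argument is the known one that the divisor generates the ring after localization; cf.~\cite[\S5]{BCMP:chev}. Put $R:=H_T^*(pt)[q]$.

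\begin{cor}
Let $\mathcal A$ be a graded commutative $R$-algebra with an $R$-basis $\{a_\lambda\}_{\lambda\in\Lambda}$, where $\deg a_\lambda=|\lambda|$. If this basis satisfies the formulas of Theorems \ref{thm:main} and \ref{thm:classical}, then the $R$-linear map $\varphi:\mathcal A\to\QH_T^*(\IG)$ with $\varphi(a_\lambda)=[X(\lambda)]_T$ is an algebra isomorphism.
\end{cor}

\begin{proof}
Let $a:=\varphi^{-1}([D]_T)$. By hypothesis $\varphi(ab)=[D]_T\star\varphi(b)$ for all $b\in\mathcal A$. The element $\varphi(1)$ is an integer for degree reasons, and taking $b=1$ shows that it is $1$. So $\varphi(a^m)=[D]_T^{\star m}$ for all $m\ge0$.

Set $q=0$ and restrict the powers with $0\le m<\#\Lambda$ to the fixed points $V_I$. The result is a Vandermonde matrix in the distinct linear forms $t_{I_0}-t_I$. Hence these powers form a basis over the fraction field of $R$, and $\varphi$ is multiplicative.
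\end{proof}

\begin{thebibliography}{99}

\bibitem{behrend} K.~Behrend, \emph{Gromov-Witten invariants in algebraic geometry}, Invent. Math. \textbf{127} (1997), 601--617.

\bibitem{BF} K.~Behrend and B.~Fantechi, \emph{The intrinsic normal cone}, Invent. Math. \textbf{128} (1997), 45--88.

\bibitem{buch} A.~S.~Buch, \emph{Quantum cohomology of Grassmannians}, Compositio Math. \textbf{137} (2003), 227--235.

\bibitem{BCMP:fin} A.~S.~Buch, P.-E.~Chaput, L.~C.~Mihalcea, and N.~Perrin, \emph{Finiteness of cominuscule quantum $K$-theory}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{46} (2013), 477--494.

\bibitem{BCMP:chev} A.~S.~Buch, P.-E.~Chaput, L.~C.~Mihalcea, and N.~Perrin, \emph{A Chevalley formula for the equivariant quantum $K$-theory of cominuscule varieties}, Algebr. Geom. \textbf{5} (2018), 568--595.

\bibitem{BKT} A.~S.~Buch, A.~Kresch, and H.~Tamvakis, \emph{Quantum Pieri rules for isotropic Grassmannians}, Invent. Math. \textbf{178} (2009), 345--405.

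\bibitem{BM} A.~S.~Buch and L.~C.~Mihalcea, \emph{Curve neighborhoods of Schubert varieties}, J. Differential Geom. \textbf{99} (2015), 255--283.

\bibitem{EG} D.~Edidin and W.~Graham, \emph{Equivariant intersection theory}, Invent. Math. \textbf{131} (1998), 595--634.

\bibitem{GPPS} R.~Gonzales, C.~Pech, N.~Perrin, and A.~Samokhin, \emph{Geometry of horospherical varieties of Picard rank one}, Int. Math. Res. Not. IMRN (2022); arXiv:1803.05063.

\bibitem{GP} T.~Graber and R.~Pandharipande, \emph{Localization of virtual classes}, Invent. Math. \textbf{135} (1999), 487--518.

\bibitem{matsumura} H.~Matsumura, \emph{Commutative ring theory}, Cambridge Studies in Advanced Mathematics, vol.~8, Cambridge University Press, 1986.

\bibitem{mihai} I.~A.~Mihai, \emph{Odd symplectic flag manifolds}, Transform. Groups \textbf{12} (2007), 573--599.

\bibitem{MS} L.~C.~Mihalcea and R.~M.~Shifler, \emph{Equivariant quantum cohomology of the odd symplectic Grassmannian}, Math. Z. \textbf{291} (2019), 1569--1603. Numbering follows arXiv:1706.00385.

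\bibitem{pech:thesis} C.~Pech, \emph{Cohomologie quantique des grassmanniennes symplectiques impaires}, Ph.D. thesis, Universit\'e de Grenoble, 2011.

\bibitem{pech} C.~Pech, \emph{Quantum cohomology of the odd symplectic Grassmannian of lines}, J. Algebra \textbf{375} (2013), 188--215.

\bibitem{PS} C.~Pech and R.~M.~Shifler, \emph{Curve neighborhoods of Schubert varieties in the odd symplectic Grassmannian}, arXiv:2011.05221.

\end{thebibliography}

\end{document}
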